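\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Pentagons in triangle-free graphs, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lidick\'y and Pfender determined, for every $n$, the triangle-free graphs on $n$ vertices with the most $5$-cycles. We give an elementary and self-contained proof of their theorem, with no flag algebras and no computer assistance. It includes a one-page proof of the bound $(n/5)^5$ conjectured by Erd\H{o}s.
\end{abstract}

\section{Introduction}

A \emph{pentagon} is a cycle of length $5$. Erd\H{o}s~\cite{Erdos} asked in 1984 whether a triangle-free graph can have more pentagons than a balanced blow-up of $C_5$ of the same order. A \emph{blow-up} of $C_5$ consists of five cyclically arranged independent sets, with all edges between consecutive sets and no others. It is \emph{balanced} if the sizes of the sets differ by at most one. On $n$ vertices, it then has
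\[
f(n)=\prod_{i=0}^4\left\lfloor\frac{n+i}{5}\right\rfloor
\]
pentagons. Gy\H{o}ri~\cite{Gyori} proved an upper bound that is asymptotically about $1.03$ times this number. The sharp constant was found by Grzesik and, independently, by Hatami, Hladk\'y, Kr\'al', Norin and Razborov, using Razborov's flag algebras~\cite{Raz}.

\begin{theorem}[\cite{Grzesik,HHKNR}]\label{prev}
A triangle-free graph on $n$ vertices has at most $(n/5)^5$ pentagons.
\end{theorem}

Hatami et al.\ also identified the extremal graphs when $n$ is large or a multiple of $5$. Michael~\cite{Michael} noticed that the M\"obius ladder $ML_8$, an $8$-cycle with opposite vertices joined, is triangle-free and has $f(8)=8$ pentagons. Lidick\'y and Pfender then gave the complete answer.

\begin{theorem}[Lidick\'y and Pfender~\cite{LP}]\label{main}
A triangle-free graph on $n$ vertices has at most $f(n)$ pentagons. For $n\ge5$, equality holds if and only if the graph is a balanced blow-up of $C_5$ or is $ML_8$.
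\end{theorem}

Their proof rests on Theorem~\ref{prev}, two more flag algebra inequalities obtained by semidefinite programming, and a computer enumeration for $n\le9$. As far as we know, even Theorem~\ref{prev} has had only computer-assisted proofs; Siy's thesis~\cite{Siy} discusses the search for an elementary one. This note proves Theorem~\ref{main} without any of these ingredients.

We bound the number of pentagons by showing that a random procedure produces each of them with large probability. This method is due to Kr\'al', Norin and Volec~\cite{KNV}. The closest earlier work is that of Grzesik and Kielak~\cite{GK}, who used it to prove the analogue of Theorem~\ref{prev} for odd cycles of length at least $7$. We pick the vertices in the same order as they do. The new step, which makes the method sharp for pentagons, is to pick the third vertex non-uniformly: its weight is the fraction of its neighbors that are adjacent to one of the first two vertices.

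For the exact result, we take from~\cite{LP} the idea of finding a pentagon on which the other vertices have two neighbors. Our version leaves one exceptional vertex. We deal with it by deleting and duplicating vertices in the manner of Zykov~\cite{Zykov}, and by counting the pentagons through it. A similar count is used for large $n$ in~\cite{Hu}.

We use the following notation throughout. The graph $G$ is triangle-free, with $n$ vertices and $P$ pentagons, all of which are induced. A vertex $v$ has neighborhood $N(v)$ and degree $d(v)$, and lies in $p(v)$ pentagons. Given a pentagon $C=v_0v_1v_2v_3v_4$, with indices modulo $5$, let
\[
X_i=N(v_{i-1})\cap N(v_{i+1}),\qquad x_i=|X_i|,\qquad \Pi=x_0x_1x_2x_3x_4 .
\]
Note that $v_i\in X_i$. No vertex has two consecutive neighbors on $C$, so every vertex has at most two neighbors on $C$, and the sets $X_i$ partition those with exactly two. Since $X_i\cup X_{i+2}\subseteq N(v_{i+1})$ is independent, these vertices induce a subgraph of the blow-up with parts $X_0,\dots,X_4$. Let $y$ be the number of vertices with exactly one neighbor on $C$, and $z$ the number with none. Thus $\sum_i x_i=n-y-z$.

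\section{Proof of Theorem~\ref{main}}

The following lemma supplies the structure that we need.

\begin{lemma}\label{core}
If $n\ge5$ and $P\ge f(n)$, then $G$ has a pentagon with $y+z\le1$. If in addition $5$ divides $n$, then $G$ has a pentagon with $y=z=0$.
\end{lemma}

We deduce the theorem first and then return to the lemma.

\begin{proof}[Proof of Theorem~\ref{main}]
The case $n<5$ is trivial. Fix an integer $m\ge1$ and let $\rho=1+1/m$. Over the integers $t\ge0$, the quantity $t\rho^{-t}$ is largest exactly at $t=m$ and $t=m+1$. Hence non-negative integers $t_1,\dots,t_k$ with sum $s$ satisfy
\begin{equation}\label{eq:prod}
t_1\cdots t_k\le m^k\rho^{\,s-km},
\end{equation}
with equality if and only if they all lie in $\{m,m+1\}$.

Let $G$ maximize $P\rho^{-n}$ among the triangle-free graphs \emph{of all orders}. The maximum is attained because $P\le n^5$. We will show that either $G$ is a blow-up of $C_5$ with parts of size $m$ or $m+1$, or $m=1$ and $G=ML_8$. All these graphs have $P\rho^{-n}=m^5\rho^{-5m}$. Since $f(n)=m^5\rho^{\,n-5m}$ when $m=\lfloor n/5\rfloor$, the theorem will follow.

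Comparison with the blow-up with five parts of size $m$, followed by \eqref{eq:prod}, gives
\begin{equation}\label{eq:low}
P\ge m^5\rho^{\,n-5m}\ge f(n).
\end{equation}
In particular $P>0$, so $n\ge5$. Deleting a vertex $v$ shows that $P-p(v)\le P/\rho$. Adding a new vertex with neighborhood $N(v)$ shows that $P+p(v)\le\rho P$. Therefore
\begin{equation}\label{eq:deg}
\frac{P}{m+1}\le p(v)\le\frac Pm\qquad\text{for every vertex }v.
\end{equation}

If $G$ is a spanning subgraph of a blow-up of $C_5$, then each pentagon has one vertex in each part. By \eqref{eq:prod} and \eqref{eq:low}, the parts then have size $m$ or $m+1$ and no edge is missing, as required. So assume that $G$ is not such a subgraph. By Lemma~\ref{core}, $5\nmid n$ and there is a pentagon $C$ for which exactly one vertex $w$ lies outside $X_0\cup\dots\cup X_4$. Put
\[
a_i=|N(w)\cap X_i|,\qquad b_i=x_i-a_i .
\]
We have $a_ia_{i+1}>0$ for some $i$, since otherwise $N(w)\subseteq X_{j-1}\cup X_{j+1}$ for some $j$, and $w$ could be placed in the part $X_j$. Also, $v_i$ is adjacent to all of $X_{i+1}$ and $v_{i+1}$ to all of $X_i$, so triangle-freeness gives
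\begin{equation}\label{eq:split}
a_ia_{i+1}>0\quad\Longrightarrow\quad b_ib_{i+1}>0 .
\end{equation}

A \emph{transversal} is a choice of one vertex from each $X_i$. Its \emph{trace} is the set of indices $i$ for which the chosen vertex is adjacent to $w$. Of the $\Pi$ transversals, let $D$ have a trace containing two consecutive indices. Then $D>0$, and none of these $D$ transversals is a pentagon, so $P-p(w)\le\Pi-D$. Moreover, $P\ge\rho\Pi$ by \eqref{eq:prod} and \eqref{eq:low}. Together with \eqref{eq:deg}, this yields
\begin{align}
m\,p(w)&\ge\Pi+mD,\label{eq:many}\\
\Pi-D&\ge(1-1/m)P.\label{eq:few}
\end{align}

\medskip\noindent\emph{Every $x_i$ is $m$ or $m+1$.}
The blow-up with parts $X_0,\dots,X_4$ and with $w$ added to $X_i$ has $n$ vertices, so $P\ge(1+1/x_i)\Pi$. By \eqref{eq:few}, $(1-1/m)(1+1/x_i)<1$, and hence $x_i\ge m$.

A pentagon meets the independent set $X_i$ at most twice. If it does so twice, it consists of $w$, a neighbor and a non-neighbor of $w$ in $X_i$, and a neighbor and a non-neighbor of $w$ in $X_{i-1}\cup X_{i+1}$. Since $x_{i-1}+x_i+x_{i+1}\le n-1-2m$, inequalities \eqref{eq:prod} and \eqref{eq:low} bound the number of such pentagons by
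\[
a_ib_i(a_{i-1}+a_{i+1})(b_{i-1}+b_{i+1})\le m^4\rho^{\,n-1-6m}<\frac{P}{m+1}.
\]
By \eqref{eq:deg}, $x_i\frac{P}{m+1}\le\sum_{v\in X_i}p(v)<P+\frac{P}{m+1}$, and so $x_i\le m+1$.

\medskip\noindent\emph{The pentagons through $w$.}
In such a pentagon, the edge opposite $w$ joins two non-neighbors of $w$ in consecutive sets $X_i$ and $X_{i+1}$. Hence
\begin{equation}\label{eq:pw}
p(w)\le\sum_i b_ib_{i+1}(a_{i-1}+a_{i+1})(a_i+a_{i+2}).
\end{equation}
With $\mu_i=a_{i-1}b_{i+1}+a_{i+1}b_{i-1}$ and $\nu_i=a_{i-1}b_{i-1}+a_{i+1}b_{i+1}$, the right side expands to
\[
\sum_i a_{i-1}a_{i+1}b_{i-2}b_{i+2}+\sum_i a_ib_i\left(\mu_i+\tfrac12\nu_i\right).
\]
Here $\nu_i-\mu_i=(a_{i-1}-a_{i+1})(b_{i-1}-b_{i+1})\le0$, because the two factors are integers with sum $0$ or $\pm1$. Using also $a_ib_i\le ma_i$ and $m\le x_j$ for all $j$, we obtain
\[
m\,p(w)\le\sum_i x_ia_{i-1}a_{i+1}b_{i-2}b_{i+2}+\frac32\sum_i a_i\mu_ix_{i-2}x_{i+2}.
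\]

Both sums count transversals. Let $L$ be the number of transversals whose trace has at most one element, and let $T$ be the number whose trace consists of three consecutive indices. The first sum counts those with a trace of the form $\{i-1,i+1\}$ or $\{i-1,i,i+1\}$, so it equals $\Pi-D-L+T$. The second counts a transversal with trace $S$ once for each $i\in S$ such that exactly one of $i-1,i+1$ is in $S$. There are at most two such $i$, and there are none unless $S$ contains consecutive indices. So the second sum is at most $2D$. It follows that $m\,p(w)\le\Pi+2D-L+T$, and \eqref{eq:many} gives
\begin{equation}\label{eq:key}
L+(m-2)D\le T .
\end{equation}
Clearly $T\le D$, and $L\ge1$ because $w$ has at most one neighbor on $C$. Thus $m\le2$.

\medskip\noindent\emph{The case $m=2$.}
From \eqref{eq:few} and $P\ge\frac32\Pi$ we get $D\le\Pi/4$, and so $4a_ia_{i+1}\le x_ix_{i+1}\le9$ for all $i$. Hence either $a_ia_{i+1}\le1$, or $x_i=x_{i+1}=3$ and $a_ia_{i+1}=2=b_ib_{i+1}$. By \eqref{eq:split}, we always have $a_ia_{i+1}\le b_ib_{i+1}$. Therefore
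\[
T=\sum_i a_{i-1}a_ia_{i+1}b_{i+2}b_{i+3}\le\sum_i a_{i-1}b_ib_{i+1}b_{i+2}b_{i+3}=L-b_0b_1b_2b_3b_4 .
\]
But $T\ge L>0$ by \eqref{eq:key}, and $T>0$ forces all $b_i$ to be positive by \eqref{eq:split}. This is a contradiction.

\medskip\noindent\emph{The case $m=1$.}
Summing \eqref{eq:deg} over all vertices gives $n\le10$, so $n\le9$. We may assume that $a_2a_3>0$, and then $a_2=b_2=a_3=b_3=1$ by \eqref{eq:split}. So $n\in\{8,9\}$, and by symmetry we may assume that $x_4=1$. Then $a_4=0$ by \eqref{eq:split}.

If $a_1>0$, then \eqref{eq:split} gives $a_1=b_1=1$, so $n=9$, $x_0=1$ and $a_0=0$. In this case \eqref{eq:pw} reads $p(w)\le7$. If $a_1=0$, it reads $p(w)\le(a_0+1)(x_1+1)+1$, which is at most $7$ for $n=9$ and at most $5$ for $n=8$. For $n=9$ we have $\Pi=8$, contradicting \eqref{eq:many}. For $n=8$ we have $\Pi=4$ and $D=1$, so \eqref{eq:many} forces $a_0=1$ and $p(w)=5$. Thus $N(w)=\{v_0,u_2,u_3\}$, where $X_2=\{v_2,u_2\}$ and $X_3=\{v_3,u_3\}$, and $u_2u_3$ is not an edge. So $G$ is the $8$-cycle $v_3v_4v_0v_1v_2u_3wu_2$ with opposite vertices joined. This is $ML_8$, and $P=3+5=8$.
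\end{proof}

Lemma~\ref{core} follows from a single inequality, which we prove in Section~\ref{sec:sample}.

\begin{claim}\label{sample}
If $P>0$, then $G$ has a pentagon for which
\[
5^4P\le n\left(n-\frac y2-z\right)^2\left(n+2y+3z-\frac{4y}{n-2}\right)\Pi^{1/5}.
\]
\end{claim}

\begin{proof}[Proof of Lemma~\ref{core}]
Take the pentagon given by Claim~\ref{sample}. By the AM--GM inequality, $5\Pi^{1/5}\le n-y-z$. Hence $5^5P\le nF(y,z)$, where
\[
F(y,z)=\left(n-\frac y2-z\right)^2\left(n+2y+3z-\frac{4y}{n-2}\right)(n-y-z).
\]
For real $y,z\ge0$ with $0<y+z<n$, the middle bracket exceeds $n$ and the other two lie strictly between $0$ and $n$. So
\[
\frac{\partial\log F}{\partial y}<\frac{-1+2-1}{n}=0,\qquad
\frac{\partial\log F}{\partial z}<\frac{-2+3-1}{n}=0,
\]
and $F$ is strictly decreasing in both variables. Since $F(0,0)=n^4$, this proves Theorem~\ref{prev}, and it proves the lemma when $5$ divides $n$.

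Suppose that $y+z\ge2$, so that $n\ge7$. We show that $P<f(n)$. By monotonicity, $F(y,z)$ is at most one of
\begin{align*}
F(2,0)&=n^4-19n^2+34n-16,\\
F(1,1)&=F(2,0)-\tfrac14(7n^2-59n+62),\\
F(0,2)&=F(2,0)-(5n^2-30n+32).
\end{align*}

Let $n\ge9$, so that $F(2,0)$ is the largest of these. If $r$ is the remainder of $n$ modulo $5$, then $5^5f(n)=(n-r)^{5-r}(n+5-r)^r$. For $r=0$, for $r=1,4$ and for $r=2,3$, this equals
\[
n^5,\qquad n^5-10n^3-15n\pm(20n^2+4),\qquad n^5-15n^3+60n\pm(10n^2-72),
\]
respectively. The last expression, with the minus sign, is the smallest. Therefore
\[
5^5f(n)-nF(2,0)\ge4n^3-44n^2+76n+72=4n(n-2)(n-9)+4n+72>0 .
\]

For $n=7$, the three values of $F$ are $1692$, $1694$ and $1625$, and $7\cdot1694<12500=5^5f(7)$.

For $n=8$ we have $\sum_ix_i\le6$, so $\Pi\le2$. Let $s=y/2+z$. Then $s\ge1$, and $(8-s)^2(8+3s)$ is decreasing on $[1,8]$. So Claim~\ref{sample} gives
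\[
5^4P\le8(8-s)^2(8+3s)\,2^{1/5}<8\cdot49\cdot11\cdot1.15<5000=5^4f(8).\qedhere
\]
\end{proof}

\section{The sampling calculation}\label{sec:sample}

\begin{proof}[Proof of Claim~\ref{sample}]
For an edge $e$, let $U_e$ be the set of vertices adjacent to neither end of $e$. Give each non-isolated vertex $w\in U_e$ the weight
\[
\varphi_e(w)=\frac{|N(w)\setminus U_e|}{d(w)}\le1,
\]
and give all other vertices weight $0$. Let $R_e=\sum_w\varphi_e(w)$. Consider the following procedure, which stops without output if some choice is impossible.
\begin{enumerate}
\item Choose a uniformly random vertex $u$, then a uniformly random neighbor $v$ of $u$.
\item Choose a vertex $w$ with probability $\varphi_{uv}(w)/R_{uv}$.
\item Choose $u'\in N(u)\cap N(w)$ and $v'\in N(v)\cap N(w)$ uniformly and independently, and output the pentagon $uvv'wu'$.
\end{enumerate}
Some pentagon $C=v_0v_1v_2v_3v_4$ is output with probability at most $1/P$. Write $d_i=d(v_i)$, and write $U_i,\varphi_i,R_i$ for $U_e,\varphi_e,R_e$ when $e=v_{i-2}v_{i+2}$ is the edge opposite $v_i$. We have $v_i\in U_i$ and $N(v_i)\setminus U_i=X_{i-1}\cup X_{i+1}$.

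There are ten ways to output $C$, given by $w=v_i$ and $u=v_{i\pm2}$. They have probabilities
\[
\frac1{n\,d_{i\pm2}}\cdot\frac{x_{i-1}+x_{i+1}}{d_iR_i}\cdot\frac1{x_{i-1}x_{i+1}}
\ \ge\ \frac{2}{n\,d_{i\pm2}\,d_i\,R_i\sqrt{x_{i-1}x_{i+1}}}.
\]
Applying AM--GM to these ten terms, and then to the $d_i$ and to the $R_i$, we get
\begin{equation}\label{eq:amgm}
P\le\frac n{20}\Bigl(\prod_i d_i^2R_ix_i\Bigr)^{1/5}
\le\frac{n}{5^4}\Bigl(\frac12\sum_id_i\Bigr)^2\Bigl(\sum_iR_i\Bigr)\Pi^{1/5}.
\end{equation}
Counting neighbors on $C$ gives $\frac12\sum_id_i=n-\frac y2-z$. It remains to bound $\sum_iR_i=\sum_w\sum_i\varphi_i(w)$.

A vertex with $j$ neighbors on $C$ lies in exactly $5-2j$ of the sets $U_i$. So it contributes at most $1$ if $j=2$, and at most $3$ if $j=1$. A vertex $w$ with $j=0$ lies in all five sets. However, each neighbor of $w$ lies in at least one of them, so $\sum_i|N(w)\setminus U_i|\le4d(w)$, and $w$ contributes at most $4$. Hence
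\begin{equation}\label{eq:R}
\sum_iR_i\le(n-y-z)+3y+4z=n+2y+3z .
\end{equation}
This already gives Theorem~\ref{prev}: by \eqref{eq:amgm}, $5^5P\le n(n-\frac y2-z)^2(n+2y+3z)(n-y-z)$, and the five factors on the right have mean $n$.

For the claim we need one more saving. Suppose that $v_i$ is the only neighbor of $w$ on $C$. Then both ends of the edge $wv_i$ lie in $U_i$. In \eqref{eq:R} we bounded $\varphi_i(w)$ and $\varphi_i(v_i)$ by $1$, and this edge lowers them by $1/d(w)$ and $1/d_i$, respectively. The savings from the $y$ edges of this kind add up. The sets $N(w)$ and $N(v_i)$ are disjoint and contain neither $v_{i-2}$ nor $v_{i+2}$, so each edge saves
\[
\frac1{d(w)}+\frac1{d_i}\ge\frac4{d(w)+d_i}\ge\frac4{n-2}.
\]
Thus $\sum_iR_i\le n+2y+3z-\frac{4y}{n-2}$, and \eqref{eq:amgm} proves the claim.
\end{proof}

\end{document}
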